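\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sg}{\sigma}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}

\begin{document}

\title[Counting descent pairs by coloring intervals]
{Counting descent pairs with prescribed tops and bottoms by coloring intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{descent tops, descent bottoms, Worpitzky identity, interval graphs, words}
\subjclass[2020]{05A05, 05A15, 05C15}

\begin{abstract}
For sets $X$ and $Y$ of positive integers, let $P_{n,s}^{X,Y}$ count the
permutations of $\{1,\ldots,n\}$ in which exactly $s$ descent pairs have their
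top in $X$ and their bottom in $Y$. Hall and Remmel found two formulas for this
number. We give a short proof of both. Each letter is replaced by an interval,
and the proper colorings of these intervals are counted in two ways. The two
formulas come from two substitutions in the resulting polynomial identity. The
same argument proves the corresponding formulas for words.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\mathbb{N}=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and regard the
elements of the symmetric group $S_n$ as words $\sg=\sg_1\sg_2\cdots\sg_n$. When
$\sg_i>\sg_{i+1}$, these two letters form a \emph{descent pair} with \emph{top}
$\sg_i$ and \emph{bottom} $\sg_{i+1}$. This paper is about the statistic, studied
by Hall and Remmel \cite{HR}, that counts a descent pair only if its top and its
bottom come from two given sets.

\begin{definition}
Fix $X,Y\subseteq\mathbb{N}$. A pair $(u,v)$ is an $X,Y$-\emph{descent} if $u>v$,
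$u\in X$, and $v\in Y$. For a word $w=w_1\cdots w_n$ of positive integers, put
\[
\Des_{X,Y}(w)=\{i:(w_i,w_{i+1})\text{ is an $X,Y$-descent}\},\qquad
\des_{X,Y}(w)=|\Des_{X,Y}(w)|.
\]
We write $P_{n,s}^{X,Y}=|\{\sg\in S_n:\des_{X,Y}(\sg)=s\}|$.
\end{definition}

We keep the notation of \cite{HR}. Thus for $A\subseteq\mathbb{N}$ and $x\in[n]$
we have $A_n=A\cap[n]$, $A_n^c=[n]\setminus A$, and
\[
\alpha_{A,n,x}=|\{v\in A_n^c: v>x\}|,\qquad
\beta_{A,n,x}=|\{v\in A_n^c: v<x\}|.
\]
Our aim is a simple proof of the two main results of that paper
\cite[Theorems 2.3 and 2.5]{HR}. They hold for all $X,Y\subseteq\mathbb{N}$,
$n\geq1$, and $s\geq0$, an empty sum being zero.

\medskip
\noindent{\bf Theorem \ref{first}} (Hall and Remmel)
\begin{equation}\label{eq:I1}
P_{n,s}^{X,Y}=|X_n^c|!\sum_{r=0}^{s}(-1)^{s-r}\binom{|X_n^c|+r}{r}\binom{n+1}{s-r}
\prod_{x\in X_n}(1+r+\alpha_{X,n,x}+\beta_{Y,n,x}).
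\end{equation}

\noindent{\bf Theorem \ref{second}} (Hall and Remmel)
\begin{multline}\label{eq:I2}
P_{n,s}^{X,Y}=|X_n^c|!\sum_{r=0}^{|X_n|-s}(-1)^{|X_n|-s-r}\binom{|X_n^c|+r}{r}
\binom{n+1}{|X_n|-s-r}\\
\times\prod_{x\in X_n}(r+\beta_{X,n,x}-\beta_{Y,n,x}).
\end{multline}

\begin{example}\label{ex:intro}
Take $n=5$, $X=\{2,4,5\}$, and $Y=\{1,2,5\}$. The $X,Y$-descents are $21$, $41$,
$42$, $51$, and $52$. Here $|X_5^c|=2$, and the remaining data are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$x$ & $2$ & $4$ & $5$\\ \hline
$\alpha_{X,5,x}$ & $1$ & $0$ & $0$\\ \hline
$\beta_{Y,5,x}$ & $0$ & $1$ & $2$\\ \hline
$\beta_{X,5,x}$ & $1$ & $2$ & $2$\\ \hline
\end{tabular}
\end{center}
The products in \eqref{eq:I1} and \eqref{eq:I2} are $(r+2)^2(r+3)$ and
$(r+1)^2r$. So the two formulas evaluate $P_{5,1}^{X,Y}$ as
\[
2(-1\cdot6\cdot12+3\cdot1\cdot36)=72
\quad\text{and}\quad
2(0-3\cdot6\cdot4+6\cdot1\cdot18)=72.
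\]
\end{example}

We will attach an interval to each letter so that $(u,v)$ is an $X,Y$-descent
exactly when the interval of $u$ lies to the right of the interval of $v$. We
then count the colorings in which intersecting intervals get different colors.
Coloring from left to right gives a product, and sorting by color gives a sum
over $S_n$. This one double count is all the combinatorics that
\eqref{eq:I1} and \eqref{eq:I2} require. We use no involution, no recursion, no
insertion of letters into permutations, and no rook theory.

Questions of this kind go back to Kitaev and Remmel \cite{KR1,KR2}, who required
the top or the bottom to be a multiple of a fixed integer. Hall and Remmel proved
the general formulas by a sign-reversing involution, and indicated two other
routes, one by induction and one through hit numbers of Ferrers boards. With
Liese they later gave $q$-analogues \cite{HLR}. Recently Li and Zheng \cite{LZ}
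used barred permutations to prove a product formula from which \eqref{eq:I1} can
also be derived.

Each half of our double count is a known technique. Coloring from left to right
is the textbook way to find the chromatic polynomial of an interval graph. Sorting
by color is the classical proof of Worpitzky's identity (see \cite{FS}), which is
the case $X=Y=\mathbb{N}$. The resulting expansion is known for the
incomparability graph of any poset: see Buhler and Graham \cite{BG} for a version
with drops and Chow \cite{Chow} for a version with descents. Earlier, Goldman,
Joichi, and White \cite{GJW3} had linked chromatic polynomials to rook
polynomials, and Li and Zheng note that their relations correspond to interval
graphs. What we contribute is the model \eqref{eq:intervals}, in which the numbers
$\alpha_{X,n,x}+\beta_{Y,n,x}$ count intervals through a point, and the proof of
both formulas that results from it. We have not found this proof in the
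literature. It uses none of the results just cited.

Section \ref{sec:main} contains the complete proof, and Section \ref{sec:compare}
compares it with the earlier ones. Sections \ref{sec:words} and \ref{sec:gap}
carry it over to words and to descents of a given minimum size.

\section{Tops, Bottoms, and Intervals}\label{sec:main}

Fix $X$, $Y$, and $n$, and abbreviate
\[
a=|X_n^c|,\qquad \gamma_x=\alpha_{X,n,x}+\beta_{Y,n,x},\qquad
d(\sg)=\des_{X,Y}(\sg).
\]
Throughout, $\binom{z}{m}$ is the polynomial $z(z-1)\cdots(z-m+1)/m!$.

To each $v\in[n]$ we attach the real interval $I_v=[L_v,R_v]$, where
\begin{equation}\label{eq:intervals}
L_v=\begin{cases}v&\text{if }v\in X,\\0&\text{if }v\notin X,\end{cases}
\qquad
R_v=\begin{cases}v&\text{if }v\in Y,\\n+1&\text{if }v\notin Y.\end{cases}
\end{equation}
Then $L_u>R_v$ if and only if $u\in X$, $v\in Y$, and $u>v$. In other words,
\emph{$(u,v)$ is an $X,Y$-descent if and only if $I_u$ lies entirely to the right
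of $I_v$.}

\begin{proposition}\label{key}
As polynomials in $q$,
\begin{equation}\label{eq:key}
\sum_{\sg\in S_n}\binom{q+d(\sg)}{n}=a!\binom{q}{a}\prod_{x\in X_n}(q-\gamma_x).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to treat integers $q\geq n$. We show that both sides count the
colorings of $I_1,\ldots,I_n$ with colors from $[q]$ that are \emph{proper},
meaning that any two intersecting intervals have different colors.

\emph{Coloring from left to right.} Color the intervals in order of their left
endpoints. The $a$ intervals that start at $0$ need distinct colors, which can be
chosen in $a!\binom{q}{a}$ ways. When we reach $I_x$, where $x\in X_n$, the
colored intervals that meet it are precisely the other intervals through the
point $x$. These are the $I_v$ with $v>x$, $v\notin X$, and the $I_v$ with $v<x$,
$v\notin Y$, so there are $\gamma_x$ of them. As they share a point, their colors
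are distinct, and $q-\gamma_x$ colors remain for $I_x$. This gives the right side.

\emph{Sorting by color.} Given a proper coloring, list the intervals as
$I_{\sg_1},\ldots,I_{\sg_n}$ by increasing color, taking the (disjoint) intervals
of each color from right to left. Their colors satisfy
\begin{equation}\label{eq:sorted}
1\leq c_1\leq\cdots\leq c_n\leq q,
\qquad c_i=c_{i+1}\text{ only if }i\in\Des_{X,Y}(\sg).
\end{equation}
Conversely, suppose that $\sg\in S_n$ and $c$ satisfy \eqref{eq:sorted}, and give
$I_{\sg_i}$ the color $c_i$. Within a color, each interval lies entirely to the
right of the next, so this coloring is proper and its sorted list is $\sg$.
Finally, for fixed $\sg$, add to each $c_i$ the number of elements of
$\Des_{X,Y}(\sg)$ less than $i$. This is a bijection from the solutions of
\eqref{eq:sorted} to the strictly increasing sequences of length $n$ in
$[q+d(\sg)]$, of which there are $\binom{q+d(\sg)}{n}$. This gives the left side.
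\end{proof}

To single out the permutations with a given value of $d(\sg)$ we need only the
binomial series. For $0\leq j\leq n$ it says that
$(1-t)^{n+1}\sum_{r\geq0}\binom{n+r-j}{n}t^r=t^j$. Hence, for every integer $p$,
the coefficient of $t^p$ is
\begin{equation}\label{eq:delta}
\sum_{r=0}^{p}(-1)^{p-r}\binom{n+1}{p-r}\binom{n+r-j}{n}
=\begin{cases}1&\text{if }j=p,\\0&\text{if }j\neq p.\end{cases}
\end{equation}

\begin{theorem}\label{first}
For all $s\geq0$,
\[
P_{n,s}^{X,Y}=a!\sum_{r=0}^{s}(-1)^{s-r}\binom{a+r}{r}\binom{n+1}{s-r}
\prod_{x\in X_n}(1+r+\gamma_x).
\]
\end{theorem}

\begin{proof}
Put $q=-r-1$ in \eqref{eq:key} and multiply by $(-1)^n$. Since
$\binom{-z-1}{m}=(-1)^m\binom{z+m}{m}$ and $a+|X_n|=n$, we get
\begin{equation}\label{eq:neg}
\sum_{\sg\in S_n}\binom{n+r-d(\sg)}{n}
=a!\binom{a+r}{a}\prod_{x\in X_n}(1+r+\gamma_x).
\end{equation}
Multiply by $(-1)^{s-r}\binom{n+1}{s-r}$ and sum over $0\leq r\leq s$. By
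\eqref{eq:delta}, the left side becomes the number of $\sg$ with $d(\sg)=s$.
\end{proof}

\begin{theorem}\label{second}
For all $s\geq0$, with $p=|X_n|-s$,
\[
P_{n,s}^{X,Y}=a!\sum_{r=0}^{p}(-1)^{p-r}\binom{a+r}{r}\binom{n+1}{p-r}
\prod_{x\in X_n}(r+\beta_{X,n,x}-\beta_{Y,n,x}).
\]
\end{theorem}

\begin{proof}
Let $e(\sg)=|X_n|-d(\sg)$. Different descent pairs of $\sg$ have different tops,
so $0\leq e(\sg)\leq n$. Put $q=a+r$ in \eqref{eq:key}. Since
$a=\alpha_{X,n,x}+\beta_{X,n,x}$ for $x\in X_n$, we get
\[
\sum_{\sg\in S_n}\binom{n+r-e(\sg)}{n}
=a!\binom{a+r}{a}\prod_{x\in X_n}(r+\beta_{X,n,x}-\beta_{Y,n,x}).
\]
Multiply by $(-1)^{p-r}\binom{n+1}{p-r}$ and sum over $0\leq r\leq p$. By
\eqref{eq:delta}, the left side becomes the number of $\sg$ with $e(\sg)=p$, that
is, with $d(\sg)=s$.
\end{proof}

This completes the proof of \eqref{eq:I1} and \eqref{eq:I2}.

\begin{example}
In Example \ref{ex:intro} the intervals are
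\[
I_1=[0,1],\quad I_2=[2,2],\quad I_3=[0,6],\quad I_4=[4,6],\quad I_5=[5,5].
\]
Coloring them in the order $I_1,I_3,I_2,I_4,I_5$, we have $q$, $q-1$, $q-1$,
$q-1$, and $q-2$ choices. Thus \eqref{eq:key} reads
\[
24\binom{q}{5}+72\binom{q+1}{5}+24\binom{q+2}{5}=q(q-1)^3(q-2).
\]
If $I_1,\ldots,I_5$ receive the colors $2,4,1,2,4$, then sorting produces
$\sg=34152$ and $c=(1,2,2,4,4)$. Here $\Des_{X,Y}(\sg)=\{2,4\}$, and the strictly
increasing sequence is $(1,2,3,5,6)$.
\end{example}

\section{Connections with Earlier Proofs}\label{sec:compare}

We now say which steps of the earlier arguments have been removed.

\medskip
\noindent{\bf The involution.} In \cite{HR} each formula has its own family of
arrays of letters, plus signs, and minus signs. Each family is enumerated by an
insertion procedure and then reduced by an involution whose fixed points must be
identified. A further argument accounts for negative factors in \eqref{eq:I2}.
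Here a single unsigned count serves for both formulas, and negative factors never
arise in it, because $q$ may be taken large.

The two sets of objects are related. Take an array from the second family of
\cite{HR} with $r$ plus signs and no minus signs, and cut it after each plus sign
and after each letter outside $X$. The $a+r$ pieces are the color classes of a
proper coloring. The intervals show that the condition on neighbors which defines
these arrays amounts to a condition on unordered pairs of letters. That is why
positions play no role in our product count.

\medskip
\noindent{\bf Barred permutations.} One can replace the involution by a generating
function, in the manner of Gessel and Stanley \cite{GS}, and prove \eqref{eq:neg}
by counting permutations with $r$ bars and at least one bar in each
$X,Y$-descent. Once the letters are relabeled in order of left endpoints,
\eqref{eq:neg} is a specialization of \cite[Theorem 1.2]{LZ}, which is proved with
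barred permutations. The condition on the bars is not preserved when a letter is
deleted: in Example \ref{ex:intro}, the word $431$ needs no bar but $41$ does. To
count such arrangements by insertion, one must therefore check what inserting and
deleting a letter do to its neighbors on both sides. Any part of a proper coloring
is proper, so we have no such step.

\medskip
\noindent{\bf The recursion.} Inserting $n+1$ into a permutation gives a recursion
whose form depends on the membership of $n+1$ in the given sets. Hall and Remmel
remark that \eqref{eq:I1} can be checked against it, provided that one shows
separately that the sum vanishes at $s=|X_n|+1$. The proof above has neither these
cases nor the boundary check, and it does not need the formula in advance.

\medskip
\noindent{\bf Rook theory.} This route turns descents into excedances by Foata's
transformation \cite{FS}, rearranges the resulting board into a Ferrers board, and
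quotes a formula for hit numbers \cite{Haglund}. The usual proof of that formula
combines the relation between hit numbers and rook numbers \cite{KapRio}, the
factorization theorem for Ferrers boards \cite{GJW1}, and an inversion such as
\eqref{eq:delta}. Proposition \ref{key} replaces everything before the inversion,
and its proof is about as long as that of the factorization theorem alone.

\medskip
One feature of \cite{HR} is not retained. The involution pairs off the terms that
cancel in each alternating sum, whereas we let \eqref{eq:delta} cancel them.

\section{Words}\label{sec:words}

Repeated letters simply give repeated intervals. Let
$\rho=(\rho_1,\ldots,\rho_m)$ be a composition of $n$, let $R(\rho)$ be the set of
words in which each $v\in[m]$ occurs $\rho_v$ times, and let $P_{\rho,s}^{X,Y}$
count the $w\in R(\rho)$ with $\des_{X,Y}(w)=s$. Letters are now counted with
multiplicity, so we set
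\[
\alpha_{A,\rho,x}=\sum_{v\in A_m^c,\ v>x}\rho_v,\qquad
\beta_{A,\rho,x}=\sum_{v\in A_m^c,\ v<x}\rho_v,\qquad
a=\sum_{v\in X_m^c}\rho_v,
\]
and we put $\gamma_x=\alpha_{X,\rho,x}+\beta_{Y,\rho,x}$ and
$M=a!/\prod_{v\in X_m^c}\rho_v!$. The following formulas are
\cite[Theorems 5.1 and 5.6]{HR}.

\begin{theorem}
For all $s\geq0$, with $p=n-a-s$,
\begin{align}
P_{\rho,s}^{X,Y}&=M\sum_{r=0}^{s}(-1)^{s-r}\binom{a+r}{r}\binom{n+1}{s-r}
\prod_{x\in X_m}\binom{\rho_x+r+\gamma_x}{\rho_x},\label{eq:w1}\\
P_{\rho,s}^{X,Y}&=M\sum_{r=0}^{p}(-1)^{p-r}\binom{a+r}{r}\binom{n+1}{p-r}
\prod_{x\in X_m}\binom{r+\beta_{X,\rho,x}-\beta_{Y,\rho,x}}{\rho_x}.\label{eq:w2}
\end{align}
\end{theorem}

\begin{proof}
Define $I_1,\ldots,I_m$ by \eqref{eq:intervals} with $m$ in place of $n$, take
$\rho_v$ labeled copies of $I_v$, and count proper colorings as in Proposition
\ref{key}. Coloring from left to right, there are $a!\binom{q}{a}$ choices for the
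intervals that start at $0$, and then $\rho_x!\binom{q-\gamma_x}{\rho_x}$ choices
for the copies of $I_x$, for each $x\in X_m$. Sorting by color works as before,
and each word comes from $\rho_1!\cdots\rho_m!$ orderings of the $n$ labeled
intervals. Dividing by this number, we obtain the polynomial identity
\begin{equation}\label{eq:wkey}
\sum_{w\in R(\rho)}\binom{q+\des_{X,Y}(w)}{n}
=M\binom{q}{a}\prod_{x\in X_m}\binom{q-\gamma_x}{\rho_x}.
\end{equation}
Putting $q=-r-1$, multiplying by $(-1)^n$, and applying \eqref{eq:delta} with
$j=\des_{X,Y}(w)$ gives \eqref{eq:w1}. Putting $q=a+r$ and applying
\eqref{eq:delta} with $j=n-a-\des_{X,Y}(w)\geq0$ gives \eqref{eq:w2}.
\end{proof}

\begin{remark}
Hall and Remmel read a binomial coefficient in \eqref{eq:w2} as zero when its
upper entry is negative. This does not change any term of the sum. A negative
upper entry means that $\gamma_x>q$, where $q=a+r$. Then more than $q$ intervals
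pass through $x$, and there is no proper coloring. Sorting by color is valid for
every integer $q\geq0$, so the left side of \eqref{eq:wkey} vanishes at this $q$,
and hence so does the right side.
\end{remark}

\section{Descents of Prescribed Minimum Size}\label{sec:gap}

In \cite[Section 6]{HR} an $X,Y$-descent $(u,v)$ is called an
$X,Y,Z$-\emph{descent} if also $u-v\in Z$, and $P_{n,s}^{X,Y,Z}$ counts the
$\sg\in S_n$ with exactly $s$ such descent pairs. A lower bound on $u-v$ is
obtained by lengthening the intervals.

\begin{corollary}
Let $h\geq1$ and $Z=\{h,h+1,\ldots\}$. Then $P_{n,s}^{X,Y,Z}$ is given by the right
side of \eqref{eq:I1}, and by that of \eqref{eq:I2}, with $\beta_{Y,n,x}$ replaced
by $\beta_{Y,n,x}+|\{y\in Y:x-h<y<x\}|$.
\end{corollary}

\begin{proof}
In \eqref{eq:intervals}, take $R_v=v+h-1$ for $v\in Y$. Then $L_u>R_v$ exactly when
$(u,v)$ is an $X,Y,Z$-descent. The additional intervals through a point $x\in X_n$
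are the $I_y$ with $y\in Y$ and $x-h<y<x$. With $\gamma_x$ increased by their
number, the proofs in Section \ref{sec:main} apply unchanged.
\end{proof}

The method does not reach arbitrary $Z$. Lying to the right is a transitive
relation, while for $X=Y=\mathbb{N}$ and $Z=\{1\}$ the pairs $(3,2)$ and $(2,1)$
are $X,Y,Z$-descents and $(3,1)$ is not.

\end{document}
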